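\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\To}{\longrightarrow}
\begin{document}

\title{A short proof that the Hilbert ball is polyadic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Avil\'es' theorem that $\sigma_1(\Gamma)^\N$
maps continuously onto the weakly compact unit ball of $\ell_p(\Gamma)$.
The same map works for every equivalent norm that is invariant under
permutations of $\Gamma$.
\end{abstract}

\maketitle

Let $\Gamma$ be any set and $\N=\{1,2,\ldots\}$. This note concerns two
compact spaces, both with the topology of pointwise convergence:
\begin{align*}
B(\Gamma)&=\Big\{x\in[-1,1]^\Gamma:\sum_{\gamma\in\Gamma}|x_\gamma|\leq1\Big\},\\
\sigma_1(\Gamma)&=B(\Gamma)\cap\{0,1\}^\Gamma.
\end{align*}
For $1<p<\infty$, the formula
$h(x)_\gamma=\operatorname{sign}(x_\gamma)|x_\gamma|^p$ identifies the
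unit ball of $\ell_p(\Gamma)$, with its weak topology, with $B(\Gamma)$.
Identifying a set $s$ with its characteristic function $\chi_s$, we
regard the points of $\sigma_1(\Gamma)$ as the subsets of $\Gamma$ with
at most one element. A compact space is \emph{uniform Eberlein} if it
embeds in some $B(\Gamma)$, and \emph{polyadic} if it is a continuous
image of a power of some $\sigma_1(\Gamma)$. A first link between these
spaces was found in \cite{BRW}:

\begin{thm}[Benyamini, Rudin, Wage]
If $K$ is uniform Eberlein of weight $\kappa$, then some closed subspace
of $\sigma_1(\kappa)^\N$ maps continuously onto $K$.
\end{thm}

Bell \cite{Bell} showed that the passage to a subspace cannot be avoided
in general, since there are uniform Eberlein compacta that are not
polyadic. For the ball itself it can be avoided
\cite[Theorem~2]{Aviles}:

\begin{thm}[Avil\'es]\label{main}
For every set $\Gamma$ there is a continuous surjection from
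$\sigma_1(\Gamma)^\N$ onto $B(\Gamma)$.
\end{thm}

The only earlier proof that we know is the one in \cite{Aviles}, whose
construction is revisited in \cite[Section~2]{AK}. It passes to the
positive part of the ball, covers that by a zero-dimensional compact
space using binary expansions, and describes the cover by counting the
nonzero digits at each level. A lemma then obtains the cover as an image
of the product of a metrizable compact space with a doubly indexed family
of spaces of finite sets, each of which is in turn an image of a finite
power of $\sigma_1(\Gamma)$.

We replace these steps by a single map, which rebuilds a vector from a
list of values and a list of positions. From \cite{Aviles} we keep the
idea of placing the norm constraint in a metrizable factor. Listing the
values by decreasing size is a classical device, used for instance for
discrete probability measures in \cite{Kingman}. The observation that
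makes it work here is that the rebuilding map is continuous once repeated
positions are discarded. The one result that we quote, also used in
\cite{Aviles}, is the Alexandroff--Hausdorff theorem: every nonempty
compact metrizable space is a continuous image of $\{0,1\}^\N$
\cite[Theorem~4.18]{Kechris}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\Gamma\neq\emptyset$, so that $\sigma_1(\Gamma)$ maps
continuously onto $\{0,1\}$. The set
\[
T=\Big\{t\in\prod_{n\in\N}\big[-\tfrac1n,\tfrac1n\big]:
\sum_{n\in\N}|t_n|\leq1\Big\}
\]
is nonempty, compact and metrizable in the product topology. It is
therefore a continuous image of $\{0,1\}^\N$, and so of
$\sigma_1(\Gamma)^\N$. As $\sigma_1(\Gamma)^\N$ is homeomorphic to its
square, it suffices to find a continuous surjection
$f:T\times\sigma_1(\Gamma)^\N\To B(\Gamma)$. Put
\[
f(t,a)=\sum_{n\in\N}t_n\,\chi_{a'_n},
\qquad\text{where }a'_n=a_n\setminus\bigcup_{k<n}a_k.
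\]
Each $a'_n$ has at most one element, so
$\sum_\gamma|f(t,a)_\gamma|\leq\sum_n|t_n|\leq1$ and
$f(t,a)\in B(\Gamma)$.

\emph{The map $f$ is continuous.} Fix $\gamma\in\Gamma$. The $n$-th term
of the series for $f(t,a)_\gamma$ is
$t_n\chi_{a_n}(\gamma)\prod_{k<n}(1-\chi_{a_k}(\gamma))$, a continuous
function of $(t,a)$ of absolute value at most $1/n$. The sets $a'_n$ are
disjoint, so at each $(t,a)$ at most one term is nonzero. Hence the
series converges uniformly, and its sum is continuous.

\emph{The map $f$ is onto.} Let $x\in B(\Gamma)$. For each
$\varepsilon>0$ only finitely many $\gamma$ satisfy
$|x_\gamma|>\varepsilon$, so we can list the support of $x$ without
repetitions as $\gamma_1,\gamma_2,\ldots$ with
$|x_{\gamma_1}|\geq|x_{\gamma_2}|\geq\cdots$. Let $t_n=x_{\gamma_n}$ and
$a_n=\{\gamma_n\}$; if the list is finite, continue with $t_n=0$ and
$a_n=\emptyset$. For every $n$,
\[
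n|t_n|\leq|t_1|+\cdots+|t_n|\leq1.
\]
Thus $t\in T$, and $f(t,a)=x$.
\end{proof}

Discarding repetitions is essential. If $a_n=\{\gamma\}$ for all $n$,
the plain sum $\sum_n t_n\chi_{a_n}$ equals $\chi_{\{\gamma\}}$ at each
point $t=(\frac1m,\ldots,\frac1m,0,0,\ldots)$ with $m$ nonzero entries,
although these points converge to $0$ in $T$.

For uncountable $\Gamma$, Avil\'es also found an equivalent norm on
$\ell_p(\Gamma)$ whose ball is not polyadic \cite[Theorem~4]{Aviles}. As
a complement, we show by restricting $f$ that no such norm is invariant
under permutations of the coordinates.

\begin{thm}
Let $\Gamma$ be uncountable. Every nonempty closed set
$K\subset B(\Gamma)$ that is invariant under permutations of $\Gamma$ is
a continuous image of $\sigma_1(\Gamma)^\N$. In particular, so is the
unit ball, with the weak topology, of every permutation invariant
equivalent norm on $\ell_p(\Gamma)$, $1<p<\infty$.
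\end{thm}

\begin{proof}
The set
\[
T_K=\{t\in T: f(t,a)\in K\text{ for all }a\in\sigma_1(\Gamma)^\N\}
\]
is closed in $T$. As before, it is enough to show that $f$ maps
$T_K\times\sigma_1(\Gamma)^\N$ onto $K$. Let
$D\subset\sigma_1(\Gamma)^\N$ consist of the sequences of pairwise
distinct singletons. Given $x\in K$, the previous proof yields $x=f(t,b)$
with $t\in T$ and $b\in D$, provided that we continue a finite list with
new singletons instead of empty sets. We check that $t\in T_K$.

Since $\Gamma$ is uncountable, every $a\in D$ is the image of $b$ under a
permutation of $\Gamma$, and hence $f(t,a)\in K$. By continuity this
remains true for $a\in\overline D$. Now let $a\in\sigma_1(\Gamma)^\N$ be
arbitrary and let $a'=(a'_n)_n$. For any finite $F\subset\Gamma$, we can
replace the empty terms of $a'$ by distinct singletons outside the
countable set $F\cup\bigcup_n a_n$. This gives an element of $D$ whose
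terms agree on $F$ with those of $a'$. Therefore $a'\in\overline D$ and
$f(t,a)=f(t,a')\in K$.

For the last assertion, a positive multiple of the given ball is a weakly
closed subset of the usual ball of $\ell_p(\Gamma)$, and $h$ commutes
with permutations of $\Gamma$.
\end{proof}

\end{document}
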